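\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\rsect}{\mathrm{R}\varGamma}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\FHom}{\RHom^{\E}}
\newcommand{\rhom}{\mathrm{R}\mathcal{H}om}
\newcommand{\rihom}{\mathrm{R}\mathcal{I}hom}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
\newcommand{\ilim}[1]{\mathop{\varinjlim}\limits_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wRc}{\mathrm{w}\text{-}\R\text{-}\mathrm{c}}
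\newcommand{\Dw}[1]{\mathrm{D}^{\mathrm b}_{\wRc}(\kk_{#1})}
\newcommand{\Ew}[1]{\E^{\mathrm b}_{\wRc}(\mathrm{I}\,\kk_{#1})}
\newcommand{\ex}[2]{\mathsf{E}^{0\,\rhd\,#1}_{#2}}
\newcommand{\test}[1]{\ex{-\delta|\varphi|^{-\eps}}{#1}}

\begin{document}

\title[A short proof of the germ formula]{A short proof of the germ formula
for enhanced specialization and microlocalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Agnolo and Kashiwara computed the stalks of the sheaves associated with the
enhanced specialization and microlocalization of a weakly constructible
enhanced ind-sheaf. We give a simpler proof of their formula. Constructibility
enters through a single lemma, which is proved by taking a direct image to the
plane. The rest is the classical description of Sato's functors, applied with
one extra variable. One computation covers both functors, on and off the zero
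section.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N$ be a closed submanifold of a real analytic manifold $M$. Enhanced
ind-sheaves form the topological side of the irregular Riemann-Hilbert
correspondence (see \cite{DK16}). Sato's specialization and microlocalization
along $N$ extend to them as functors $\E\nu_N$ and $\E\mu_N$
(see \cite{DK21a}), and the sheafification functor $\sh$ leads back to ordinary
sheaves.

Suppose that $N$ is the zero set of a continuous subanalytic function
$\varphi$, and that $K$ is a weakly $\R$-constructible enhanced ind-sheaf on
$M$. The main result of D'Agnolo and Kashiwara's paper
\cite{DK21b}\footnote{Statements of \cite{DK21b} are numbered as in the arXiv
version of February 2020.} is the \emph{germ formula}
\[
\sh\bigl(\E\nu_N(K)\bigr)_{v_0}\simeq
\ilim{\delta,\eps,U}\FHom\bigl(\test{U|M},K\bigr),
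\]
together with its analogue for $\E\mu_N$. The full statement is
Theorem~\ref{thm:main} below.

The only proof we know of is the one in \cite{DK21b}. It starts from a theorem
on sections over locally closed subanalytic sets, obtained by triangulation and
barycentric subdivision. Combined with a {\L}ojasiewicz inequality, this gives
a germ formula for the restriction to $N$. Nonzero normal vectors are then
treated on the real blow-up. The zero section requires a separate result, on
the sheafification of conic enhanced ind-sheaves. Finally, microlocalization is
reduced to these two cases by inverting the enhanced Fourier-Sato transform and
using a distinguished triangle.

Here we replace these steps by two observations on the ordinary sheaf $F$ on
$M\times\R$ that locally represents $K$.
\begin{itemize}
\item[(a)] The cohomology of $F$ along $N\times\R$ is computed by the horns
$\{t\leq|\varphi|^{-\eps}\}$. Indeed, the direct image of $F$ by
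$(|\varphi|,t)$ is a sheaf on the plane, locally constant off a curve, and a
thin cusp avoids that curve.
\item[(b)] The objects $\E\nu_N(K)$ and $\E\mu_N(K)$ are represented by the
classical specialization and microlocalization of $F$ along $N\times\R$. Their
sections are described by the sheaves $\rsect_SF$, for $S$ an open or a closed
cone.
\end{itemize}
The germ formula follows by applying (a) to $\rsect_SF$.

No result of \cite{DK21b} is used, but two ideas are borrowed. The translation
into ordinary sheaves in Lemma~\ref{lem:dict} follows \cite[\S6.6]{KS16} and
the first step in the proof of \cite[Proposition~4.1]{DK21b}. Mapping to the
plane is the usual way of proving {\L}ojasiewicz's inequality (see
\cite[\S6]{BM88} and \cite[Lemma~B.1]{DK21b}); we apply it to a sheaf rather
than to a set.

The paper is arranged as follows. In \S\ref{se:not} we state the general facts
on which we rely and pass to ordinary sheaves. Observation (a) is proved in
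\S\ref{se:germ}, where it also yields the germ formula for restriction.
Observation (b) and the main theorem are in \S\ref{se:numu}. The theorem on
locally closed sets mentioned above is no longer needed. As it has its own
interest, we give a brief proof of it in Appendix~\ref{se:wc}.

\section{Notations and complements}\label{se:not}

Our references are \cite{KS90} for sheaves, and \cite{DK16,KS16,DK19} for
bordered spaces and enhanced ind-sheaves.

We fix a field $\kk$. All spaces are subanalytic, Hausdorff, locally compact,
countable at infinity and of finite dimension. A bounded complex of vector
spaces is identified with its cohomology, and filtrant inductive limits of such
complexes are taken degree by degree.

\subsection{Sheaves}
By a sheaf on a space $M$ we mean an object of $\mathrm{D}^{\mathrm b}(\kk_M)$.
For $A\subset M$ locally closed, $H(A;F)$ is the graded vector space
$\bigoplus_jH^j(A;F|_A)$. Besides proper base change, we use two elementary
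facts.
\begin{itemize}
\item[(S1)] If $A$ is closed, then $H(A;F)\simeq\varinjlim_OH(O;F)$, where $O$
ranges over the neighborhoods of $A$ (see \cite[Remark~2.6.9]{KS90}).
\item[(S2)] If a sheaf $F$ on $[0,a]$ vanishes at $0$ and has locally constant
cohomology on $(0,a]$, then $H([0,a];F)=0$.
\end{itemize}

Weak $\R$-constructibility is preserved by $\otimes$, $\rhom$, inverse images
and proper direct images (see \cite[\S8.4]{KS90}). We write
$\Dw{M\times\R_\infty}$ for the category of sheaves on $M\times\R$ whose
extension by zero to $M\times[-\infty,+\infty]$ is weakly $\R$-constructible.

The coordinate on the factor $\R$ is $t$, and $\pi\colon M\times\R\to M$ is the
projection. For $S\subset M$ locally closed and $F$ a sheaf on $M\times\R$, we
abbreviate $\rsect_{S\times\R}F=\rhom(\pi^{-1}\kk_S,F)$ to $\rsect_SF$.

\subsection{Enhanced ind-sheaves}
A sheaf $F$ on $M\times\R$ defines an enhanced ind-sheaf $\Q F$ on $M$, and a
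stable one
\[
F^\E:=\kk^\E_M\ctens\Q F,
\]
where $\ctens$ is the convolution in $t$. By definition, an object $K$ of
$\Ew M$ is isomorphic, over each relatively compact open subanalytic subset, to
$F^\E$ for some $F\in\Dw{M\times\R_\infty}$.

For $S\subset M$ locally closed and $\psi\colon M\to(0,+\infty]$ continuous,
put
\[
\ex{-\psi}{S|M}:=\Q\,\kk_{\{x\in S,\ 0\leq t<\psi(x)\}}.
\]
The sheafification of a stable object $K$ is
$\sh(K):=\rhom^\E(\Q\kk_{\{t\geq0\}},K)$. Its sections over an open set $W$ are
given by $\FHom(\Q\kk_{\{t\geq0\}},K|_W)$. For $K$ on a bordered space,
$\sh(K)$ is that of the restriction of $K$ to the underlying space.

We need the following formal properties, valid for every sheaf $F$ (see
\cite[\S4.7]{DK16} and \cite[\S6.5]{KS16}, and \cite[\S2]{DK19} for bordered
spaces).
\begin{itemize}
\item[(E1)] The functor $F\mapsto F^\E$ commutes with inverse images, with
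proper direct images by semiproper morphisms, and with
$\pi^{-1}\kk_S\otimes(\cdot)$. Moreover,
$\rihom(\pi^{-1}\kk_S,F^\E)\simeq(\rsect_SF)^\E$.
\item[(E2)] (\cite[Proposition~4.7.9]{DK16}) If $G$ is a sheaf with
$\kk_{\{t\geq0\}}\ctens G\xrightarrow{\sim}G$ and
$\pi(\operatorname{supp}G)$ relatively compact, then
\[
\FHom(\Q G,F^\E)\simeq\ilim{a\to+\infty}\RHom(\kk_{\{t\geq-a\}}\ctens G,F).
\]
\end{itemize}

\subsection{Supports bounded from below}
For $A\subset M\times\R$ locally closed, put
\[
H_+(A;F):=\ilim{a\to+\infty}H_{\{t\geq-a\}}(A;F|_A).
\]

\begin{lemma}\label{lem:dict}
Let $F$ be a sheaf on $M\times\R$.
\begin{itemize}
\item[(i)] For $S$, $\psi$ as above and $W\subset M$ open and relatively
compact,
\[
\FHom\bigl(\ex{-\psi}{W\cap S|M},F^\E\bigr)\simeq
\ilim{a\to+\infty}H_+\bigl(\{x\in W,\ t<\psi(x)-a\};\rsect_SF\bigr).
\]
\item[(ii)] For $T\subset M$ compact and $W$ ranging over its open
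neighborhoods,
\[
H\bigl(T;\sh(F^\E)\bigr)\simeq\ilim{W}H_+(W\times\R;F).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (E2), the left hand side is the limit in $a$ of
\[
\RHom\bigl(\kk_{\{x\in W\cap S,\ -a\leq t<\psi-a\}},F\bigr)\simeq
H_{\{t\geq-a\}}\bigl(\{x\in W,\ t<\psi-a\};\rsect_SF\bigr).
\]
On the right, the two occurrences of $a$ may be sent to infinity independently.

\smallskip\noindent
(ii) By (i) with $S=M$ and $\psi=+\infty$, the space $H_+(W\times\R;F)$ is
$\FHom(\Q\kk_{\{t\geq0\}},F^\E)$ computed on the bordered space
$W_\infty=(W,\overline W)$. The same expression computed on $W$ is
$H(W;\sh(F^\E))$. For $W'\Subset W$ there are morphisms
$W'_\infty\to W\to W_\infty$, so the two inductive systems have the same limit.
Now apply (S1).
\end{proof}

Let $\Theta$ be a triangulated functor from sheaves on $M\times\R$ to sheaves
on $M'\times\R$. Call it \emph{local in $t$} if, for each open interval $I$, it
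preserves the property of vanishing on $\{t\in I\}$. Examples are the identity,
$\rsect_S$, and Sato's functors along a submanifold of the form $N\times\R$.
The next lemma lets us pass from $H$ to $H_+$ in formulas that are functorial
in $F$.

\begin{lemma}\label{lem:trunc}
If $\Theta$ is local in $t$, then
\[
H_+(A;\Theta F)\simeq\ilim{c\to+\infty}H\bigl(A;\Theta(F_{\{t>-c\}})\bigr).
\]
\end{lemma}

\begin{proof}
The space $H_{\{t\geq-a\}}(A;\Theta(F_{\{t>-c\}}))$ equals
$H_{\{t\geq-a\}}(A;\Theta F)$ if $a<c$, and $H(A;\Theta(F_{\{t>-c\}}))$ if
$a\geq c$. Both sets of pairs $(a,c)$ are cofinal.
\end{proof}

\section{Germ formula}\label{se:germ}

This section contains the one step of the proof that depends on
constructibility.

\subsection{Horns}
Let $M$ be a space, $\varphi\colon M\to\R$ a continuous subanalytic function,
and $T$ a compact subset of $N:=\varphi^{-1}(0)$. We agree that
$0^{-\eps}=+\infty$, and we only consider neighborhoods of $T$ on which
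$|\varphi|\leq1$. To such a neighborhood $W$, open or compact, and to $\eps>0$
we attach the \emph{horn}
\[
W_\eps:=\{(x,t)\in W\times\R\;;\;t\leq|\varphi(x)|^{-\eps}\}.
\]
It decreases with $W$ and $\eps$, and it meets $N\times\R$ in
$(W\cap N)\times\R$.

\begin{lemma}\label{lem:horn}
For $F\in\Dw{M\times\R_\infty}$, restriction gives an isomorphism
\[
\ilim{W,\eps}H_+(W_\eps;F)\xrightarrow{\ \sim\ }
\ilim{W}H_+\bigl((W\cap N)\times\R;F\bigr).
\]
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:trunc}, we may assume that $F$ vanishes on
$\{t\leq-c\}$ for some $c>0$, and replace $H_+$ by $H$. The assertion is
trivial for $F_{N\times\R}$. Replacing $F$ by $F_{(M\setminus N)\times\R}$, we
may therefore assume that $F$ vanishes on $N\times\R$, and we must show that
$\varinjlim H(W_\eps;F)=0$.

\smallskip\noindent
(ii) The compact subanalytic neighborhoods of $T$ are cofinal. Fix one of them,
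$W$, and let $L$ be the direct image of $F|_{W\times\R}$ by the proper map
\[
W\times\R\to[0,1]\times\R,\qquad(x,t)\mapsto(s,t)=(|\varphi(x)|,t).
\]
Then $L\in\Dw{[0,1]\times\R_\infty}$, and $L$ vanishes on $\{s=0\}$ and on
$\{t\leq-c\}$. Its cohomology is locally constant off a compact subanalytic
subset of $[0,1]\times[-\infty,+\infty]$ of dimension at most one. For $t$
large and finite, the part of this subset where $s>0$ consists of finitely many
graphs $s=f_i(t)$. By Puiseux expansion, $f_i(t)\sim a_it^{-q_i}$ with $a_i>0$
and $q_i\in\mathbb Q$ (see e.g.\ \cite{vdD86}). Hence there are $b,n\geq1$ such
that $L$ has locally constant cohomology on the cusp
\[
\{t\geq b,\ 0<s\leq t^{-n}\}.
\]

\smallskip\noindent
(iii) Let $0<\eps\leq1/n$ and $0<\eta\leq b^{-1/\eps}$. Put
\[
W':=W\cap\{|\varphi|\leq\eta\},\qquad
\Delta:=\{0\leq s\leq\eta,\ t\leq s^{-\eps}\}.
\]
Then $W'$ is a neighborhood of $T$, and $W'_\eps$ is the inverse image of
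$\Delta$. The projection of $\Delta$ to the $t$-axis is proper. Its fiber over
$t\geq b$ is a segment $[0,a]$ with $a\leq t^{-1/\eps}\leq t^{-n}$, on which
$L$ has no cohomology by (ii) and (S2). So the direct image of $L|_\Delta$ on
the $t$-axis is supported in $[-c,b]$, and proper base change gives
\[
H(W'_\eps;F)\simeq H(\Delta;L)\xrightarrow{\ \sim\ }
H\bigl([0,\eta]\times[-c,b];L\bigr).
\]
By (S1), the limit of these spaces as $\eta\to0+$ is
$H(\{0\}\times[-c,b];L)=0$. Thus every class on a horn over $W$ vanishes on a
smaller horn.
\end{proof}

\subsection{Restriction with supports}
We keep the notations $M$, $\varphi$, $N$ and $T$.

\begin{proposition}\label{pro:germ}
Let $F\in\Dw{M\times\R_\infty}$, and let $S\subset M$ be locally closed and
subanalytic. There is an isomorphism, functorial in $\kk_S$,
\[
\ilim{\delta,\eps,W}\FHom\bigl(\test{W\cap S|M},F^\E\bigr)\simeq
\ilim{B}H_+(B\times\R;\rsect_SF).
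\]
Here $\delta,\eps\to0+$, while $W$ and $B$ range over the open neighborhoods of
$T$ in $M$ and in $N$, respectively.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dict}~(i), the left hand side is the limit of
$H_+(A;\rsect_SF)$ over the sets
\[
A=\{x\in W,\ t<\delta|\varphi(x)|^{-\eps}-a\},\qquad\delta\leq1,\ a\geq0.
\]
Such a set lies in the horn $W_\eps$. It also contains a horn, because
$s^{-\eps/2}<\delta s^{-\eps}-a$ for small $s>0$. Hence the limit can be taken
over horns, and Lemma~\ref{lem:horn} applies to
$\rsect_SF\in\Dw{M\times\R_\infty}$.
\end{proof}

The case $S=M$ recovers \cite[Proposition~4.1]{DK21b}.

\begin{corollary}
Let $i\colon N\to M$ be the embedding. For $K\in\Ew M$,
\[
\rsect\bigl(T;\sh(\E i^{-1}K)\bigr)\simeq
\ilim{\delta,\eps,W}\FHom\bigl(\test{W|M},K\bigr).
\]
The same holds if $M$ is a subanalytic bordered space.
\end{corollary}

\begin{proof}
Both sides depend only on the restriction of $K$ to a neighborhood of $T$. So
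we may assume that $M$ is a space and $K=F^\E$. Then
$\E i^{-1}K\simeq(F|_{N\times\R})^\E$ by (E1), and it remains to compare
Lemma~\ref{lem:dict}~(ii) with Proposition~\ref{pro:germ}.
\end{proof}

\section{Specialization and microlocalization}\label{se:numu}

We first express the sections of Sato's classical functors through the sheaves
$\rsect_SF$. The main theorem then follows from Proposition~\ref{pro:germ}.

\subsection{Cones}\label{sse:cones}
Let $V$ be a Euclidean vector space and $Y$ a real analytic manifold. Identify
$Y$ with the submanifold $\{0\}\times Y$ of $X:=V\times Y$, so that
$T_YX=V\times Y$ and $T_Y^*X=V^*\times Y$. The normal cone $C_Y(A)$ of
$A\subset X$ is the closed conic set formed by the limits of sequences
$(c_nv_n,y_n)$ with $(v_n,y_n)\in A$ and $c_n\to+\infty$.

We treat two cases together: either $\Theta=\nu$ and $w\in V$, or $\Theta=\mu$
and $w\in V^*$. The value $w=0$ is allowed. Let $r>0$, with $r<|w|$ if
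$w\neq0$. Let $D_r$ be the open ball of center $w$ and radius $r$, and let
$\gamma_r:=\R_{>0}\cdot D_r$, an open convex cone. Define a cone
$S_r\subset V$ by
\[
S_r:=\begin{cases}
\gamma_r&\text{if }\Theta=\nu,\\
\gamma_r^\circ=\{v\;;\;\langle v,w\rangle\geq r|v|\}&\text{if }\Theta=\mu.
\end{cases}
\]

\begin{lemma}\label{lem:cones}
Let $y\in Y$, $0<r'<r$, and $U,Z\subset X$.
\begin{itemize}
\item[($\nu$)] If $C_Y(X\setminus U)_y\cap S_r=\varnothing$, then
$U\supset S_{r'}\times Y$ near $(0,y)$.
\item[($\mu$)] If $C_Y(Z)_y\subset S_r$, then $Z\subset S_{r'}\times Y$ near
$(0,y)$.
\end{itemize}
In each case, the hypothesis holds for any set equal to $S_r\times Y$ near
$(0,y)$.
\end{lemma}

\begin{proof}
The last assertion is clear. Suppose that an inclusion fails at points
$(v_n,y_n)\to(0,y)$. If $\Theta=\nu$ and $w=0$, then
$0\in C_Y(X\setminus U)_y\cap S_r$. Otherwise $v_n\neq0$, and a limit point $u$
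of $v_n/|v_n|$ belongs to the normal cone in question. In case ($\nu$) we have
$u\in\overline{\gamma_{r'}}\setminus\{0\}\subset S_r$. In case ($\mu$) we have
$\langle u,w\rangle\leq r'$, so $u\notin S_r$. Each conclusion contradicts the
hypothesis.
\end{proof}

For any sheaf $F$ on $X$, the sheaves $\nu_YF$ and $\mu_YF$ are conic, and by
\cite[Theorems~4.2.3~(ii) and~4.3.2~(ii)]{KS90}
\begin{equation}\label{eq:sato}
\begin{aligned}
H(\gamma_r\times Y;\nu_YF)&\simeq\ilim{U}H(U;F),\\
H(\gamma_r\times Y;\mu_YF)&\simeq\ilim{O,Z}H_{Z\cap O}(O;F).
\end{aligned}
\end{equation}
Here $U$ is open with $C_Y(X\setminus U)\cap(\gamma_r\times Y)=\varnothing$,
$O$ is an open neighborhood of $Y$, and $Z$ is closed with
$C_Y(Z)\subset\gamma_r^\circ\times Y$.

\begin{lemma}\label{lem:sato}
There is an isomorphism
\[
\ilim{r\to0+}H(D_r\times Y;\Theta_YF)\simeq
\ilim{r\to0+}H(Y;\rsect_{S_r\times Y}F),
\]
functorial in $F$ and compatible with restriction to open subsets of $Y$.
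\end{lemma}

\begin{proof}
The ball $D_r$ meets each $\R_{>0}$-orbit of $\gamma_r$ in a nonempty convex
set. Hence a conic sheaf has the same cohomology on $D_r\times Y$ as on
$\gamma_r\times Y$ (see \cite[Corollary~3.7.3]{KS90}). Now let $r\to0+$ in
\eqref{eq:sato}. By Lemma~\ref{lem:cones}, applied at every $y\in Y$, the sets
$O\cap(S_r\times Y)$ are cofinal among the sets $U$, respectively $Z\cap O$. In
both cases the limit is thus $\varinjlim_{r,O}H(O;\rsect_{S_r\times Y}F)$, and
(S1) gives the result.
\end{proof}

\subsection{The enhanced functors}
Let $N$ be a closed submanifold of a real analytic manifold $M$. Write
$(p,s)\colon M_N^{\mathsf{nd}}\to M\times\R$ for the normal deformation,
$i$ for the embedding of $T_NM=\{s=0\}$, and $j$ for that of
$\Omega=\{s>0\}$. Write $q_1,q_2$ for the projections from
$T_NM\times_NT_N^*M$. All these spaces are given their bordered
compactifications over $M$, so that $q_2$ is semiproper. For $K$ stable, the
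functors of \cite{DK21a} are
\begin{align*}
\E\nu_N(K)&=\E i^{-1}\,\E j_*\,\E j^{-1}\,\E p^{-1}K
\simeq\E i^{-1}\rihom(\pi^{-1}\kk_\Omega,\E p^{-1}K),\\
\E\mu_N(K)&=\E\nu_N(K)^\wedge
\simeq\E q_{2\,!!}\bigl(\pi^{-1}\kk_{\{\langle v,\xi\rangle\leq0\}}\otimes
\E q_1^{-1}\,\E\nu_N(K)\bigr).
\end{align*}
The normal deformation of $M\times\R$ along $N\times\R$ is
$M_N^{\mathsf{nd}}\times\R$. Hence the same formulas, read for ordinary sheaves
on $M\times\R$, define $\nu_{N\times\R}$ and $\mu_{N\times\R}$. By (E1), we get
\begin{equation}\label{eq:comm}
\E\Theta_N(F^\E)\simeq(\Theta_{N\times\R}F)^\E
\qquad\text{for }\Theta=\nu,\mu.
\end{equation}

\begin{theorem}[{\cite[Lemma~5.3]{DK21b}}]\label{thm:main}
Assume that $N$ is the zero set of a continuous subanalytic function
$\varphi\colon M\to\R$. Let $K\in\Ew M$ and $y_0\in N$.
\begin{itemize}
\item[(i)] For every $v_0\in(T_NM)_{y_0}$,
\[
\sh\bigl(\E\nu_N(K)\bigr)_{v_0}\simeq
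\ilim{\delta,\eps,U}\FHom\bigl(\test{U|M},K\bigr),
\]
where $\delta,\eps\to0+$ and $U\subset M$ ranges over the open sets with
$v_0\notin C_N(M\setminus U)$.
\item[(ii)] For every $\xi_0\in(T^*_NM)_{y_0}$,
\[
\sh\bigl(\E\mu_N(K)\bigr)_{\xi_0}\simeq
\ilim{\delta,\eps,W,Z}\FHom\bigl(\test{W\cap Z|M},K\bigr),
\]
where $\delta,\eps\to0+$, $W$ ranges over the open neighborhoods of $y_0$ in
$M$, and $Z\subset M$ over the closed sets with
$C_N(Z)_{y_0}\subset\{v\;;\;\langle v,\xi_0\rangle>0\}\cup\{0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
All terms depend only on the restriction of $K$ to a neighborhood of $y_0$. We
may thus assume that $M=V\times N$ and $K=F^\E$, with
$F\in\Dw{M\times\R_\infty}$. Write $(w,y_0)$ for $v_0$ or $\xi_0$, and use the
notations of \S\ref{sse:cones}. With $r\to0+$, and $B$ ranging over the open
neighborhoods of $y_0$ in $N$, we have
\begin{align*}
\sh\bigl(\E\Theta_N(K)\bigr)_{(w,y_0)}
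&\underset{(1)}\simeq
\ilim{r,B}H_+(D_r\times B\times\R;\Theta_{N\times\R}F)\\
&\underset{(2)}\simeq
\ilim{r,B}H_+(B\times\R;\rsect_{S_r\times N}F)\\
&\underset{(3)}\simeq
\ilim{r,\delta,\eps,W}\FHom\bigl(\test{W\cap(S_r\times N)|M},K\bigr).
\end{align*}
Here (1) comes from \eqref{eq:comm} and Lemma~\ref{lem:dict}~(ii). For (2),
apply Lemma~\ref{lem:sato} with $Y=B\times\R$ to the sheaves $F_{\{t>-c\}}$,
and let $c\to+\infty$ using Lemma~\ref{lem:trunc}. Finally, (3) is
Proposition~\ref{pro:germ} with $T=\{y_0\}$.

It remains to compare the index sets. For $U$ as in (i), the closed cone
$C_N(M\setminus U)_{y_0}$ misses $w$, and hence misses some $S_r$. For $Z$ as
in (ii), the closed cone $C_N(Z)_{y_0}$ lies in some $S_r$, by compactness of
the unit sphere. By Lemma~\ref{lem:cones} with $Y=N$, the sets
$W\cap(S_r\times N)$ are therefore cofinal among the sets $U$, respectively
$W\cap Z$.
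\end{proof}

\begin{remark}
The variant \cite[Lemma~5.1]{DK21b} for the real oriented blow-up of $M$ along
$N$ also follows. Pull back $F$ and $\varphi$ to the blow-up, take for $S$ the
complement of the exceptional divisor $S_NM$, and combine (E1),
Lemma~\ref{lem:dict}~(ii) and Proposition~\ref{pro:germ}. For $T\subset S_NM$
compact and $U$ ranging over its sectorial neighborhoods, this gives
\[
\rsect\bigl(T;\sh(\E\nu^{\mathsf{rb}}_N(K))\bigr)\simeq
\ilim{\delta,\eps,U}\FHom\bigl(\test{U|M},K\bigr).
\]
In loc.\ cit.\ $T$ is only assumed to be closed, which is not enough. Take
$M=\R_x\times\mathbb Z_{>0}$, $\varphi=x$, $T=S_NM$, and
$F=\kk_{\{x>0,\ t\geq x^{-1/n}\}}$ on the $n$-th line. The left hand side is
zero, as $F$ vanishes near $N\times\R$. On the right, the section $1$ of $F$
defines a class that is nonzero on the $n$-th line whenever $1/n<\eps$, and so
survives in the limit.
\end{remark}

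\appendix

\section{Complements on weak constructibility}\label{se:wc}

Nothing above depends on this appendix. The neighborhood $U$ below is the one
constructed in \cite{DK21b}. In place of the \v Cech computation made there, we
use the classical retraction of a barycentric star (compare \cite{DKn84}).

\begin{theorem}[{\cite[Theorem~B.2]{DK21b}}]
Let $F$ be a weakly $\R$-constructible sheaf on a space $M$. Let $Z\subset W$
be subanalytic subsets of $M$, with $Z$ locally closed and $W$ open. Then $Z$
is a closed subset of some open set $U\subset W$, subanalytic in $M$, for which
$\rsect(U;F)\to\rsect(Z;F)$ is an isomorphism.
\end{theorem}

\begin{proof}
Removing $\overline Z\setminus Z$ from $W$, we may assume that $Z$ is closed in
$W$. By subanalytic triangulation (see \cite{Har76} and \cite[\S8.2]{KS90}), we
may identify $M$ with a locally finite simplicial complex, so that $Z$ and $W$
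are unions of open simplexes $|\sigma|$ and $F$ has constant cohomology on each
open simplex.

Regard $x\in M$ as a nonnegative function on the vertices, with sum $1$.
Slicing it along its superlevel sets gives
\[
x=\sum_\sigma\lambda_\sigma(x)\mathbf 1_\sigma,\qquad
\lambda_\sigma(x):=
\max\Bigl(0,\ \min_{p\in\sigma}x(p)-\max_{p\notin\sigma}x(p)\Bigr),
\]
where $\max\varnothing=0$. This is the unique expression of $x$ as a positive
combination of the indicator functions of a chain of simplexes. Let $U$ be the
set where $\lambda_\sigma>0$ for some $|\sigma|\subset Z$. It is open,
subanalytic, and contains $Z$. It lies in the open set $W$, because the open
simplex of any $x\in U$ has a face in $Z$.

Define a continuous map $h\colon U\times[0,1]\to U$ as follows. To get
$h(x,u)$, multiply by $u$ the coefficients $\lambda_\sigma(x)$ with
$|\sigma|\not\subset Z$, and rescale the result to have sum $1$. Then
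$h(x,1)=x$, $h(x,0)\in Z$, and $h(x,u)$ stays in the open simplex of $x$ for
$u>0$. Put $G:=F_{U\setminus Z}$. By (S2) and proper base change along
$U\times[0,1]\to U$, we have $H(U\times[0,1];h^{-1}G)=0$. As $h(x,1)=x$, the
identity of $H(U;G)$ factors through this space. Hence $H(U;G)=0$, which is the
assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM88} E. Bierstone and P. D. Milman,
\emph{Semianalytic and subanalytic sets},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

\bibitem{DK16} A. D'Agnolo and M. Kashiwara,
\emph{Riemann-Hilbert correspondence for holonomic D-modules},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 69--197.

\bibitem{DK19} \bysame,
\emph{Enhanced perversities},
J. Reine Angew. Math. \textbf{751} (2019), 185--241.

\bibitem{DK21a} \bysame,
\emph{Enhanced specialization and microlocalization},
Selecta Math. (N.S.) \textbf{27} (2021); \texttt{arXiv:1908.01276}.

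\bibitem{DK21b} \bysame,
\emph{On a topological counterpart of regularization for holonomic
$\mathcal D$-modules},
J. \'Ec. polytech. Math. \textbf{8} (2021), 27--55; \texttt{arXiv:2002.06520}.

\bibitem{DKn84} H. Delfs and M. Knebusch,
\emph{Separation, retractions and homotopy extension in semialgebraic spaces},
Pacific J. Math. \textbf{114} (1984), 47--71.

\bibitem{vdD86} L. van den Dries,
\emph{A generalization of the Tarski-Seidenberg theorem, and some
nondefinability results},
Bull. Amer. Math. Soc. (N.S.) \textbf{15} (1986), 189--193.

\bibitem{Har76} R. M. Hardt,
\emph{Triangulation of subanalytic sets and proper light subanalytic maps},
Invent. Math. \textbf{38} (1976/77), 207--217.

\bibitem{KS90} M. Kashiwara and P. Schapira,
\emph{Sheaves on manifolds},
Grundlehren Math. Wiss. \textbf{292}, Springer, Berlin, 1990.

\bibitem{KS16} \bysame,
\emph{Regular and irregular holonomic D-modules},
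London Math. Soc. Lecture Note Ser. \textbf{433}, Cambridge University Press,
Cambridge, 2016.

\end{thebibliography}
\end{document}
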